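\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[Inequalities for arbitrary braid statistics]
{Many Particle Hardy and Lieb--Thirring Inequalities for Arbitrary Braid Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hardy and Lieb--Thirring inequalities for identical particles in the plane with arbitrary braid statistics, abelian or not. The constants do not depend on the number of particles. They are at least an absolute multiple of $|1-\theta|^2/D$, where $\theta$ is the topological spin and $D$ the quantum dimension. No condition is imposed on the spectrum of the exchange matrices. Neither exponent in this bound can be improved. For $\theta=1$ we give a necessary and sufficient condition for the Lieb--Thirring inequality.
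\end{abstract}

\maketitle

\section{Introduction}

Hardy's inequality
\[
\int_{\R^d}|\nabla u|^2\,dx\ge\frac{(d-2)^2}{4}\int_{\R^d}\frac{|u|^2}{|x|^2}\,dx,\qquad d\ge3,
\]
has no counterpart in the plane. For several identical particles it can be restored by their statistics.

Let $z_j=(x_j,y_j)\in\R^2$, $j=1,\dots,N$, be the positions of the particles. For a normalized wave function $\Psi$ we write
\[
T(\Psi)=\sum_{j=1}^N\int_{\R^{2N}}|\nabla_j\Psi|^2,\qquad
\rho(z)=N\int_{\R^{2(N-1)}}|\Psi(z,Z)|^2\,dZ .
\]
M.~and T.~Hoffmann-Ostenhof, Laptev and Tidblom \cite{HHLT} proved that
\begin{equation}\label{pair}
T(\Psi)\ge C_N\sum_{i<j}\int_{\R^{2N}}\frac{|\Psi|^2}{|z_i-z_j|^2}
\end{equation}
for spinless fermions, with $C_N=4/N$. They also proved it for particles carrying Aharonov--Bohm solenoids, with a constant depending on the arithmetic of the flux. For the large $N$ behaviour of the best fermionic constant see \cite{FHLS,Sch}.

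Inequalities of this kind led to the first rigorous exclusion principles for anyons, in the form of the Lieb--Thirring inequality \cite{LT}
\begin{equation}\label{LT}
T(\Psi)\ge K\int_{\R^2}\rho^2\,dz,\qquad K>0\ \text{independent of }N.
\end{equation}
Lundholm and Solovej \cite{LSo} derived \eqref{LT} from a local version of \eqref{pair} for abelian anyons with exchange phase $e^{i\pi\alpha}$, where $\alpha$ is a fraction with odd numerator. Lundholm and Seiringer \cite{LSe} obtained $K\ge c\alpha$ for all $0<\alpha\le1$. Lundholm and Qvarfordt \cite{LQ} extended these results to non-abelian anyons, with $\alpha$ replaced by the smallest eigenphase, in units of $\pi$, of the matrix exchanging two particles.

All these results on anyons rest on a repulsion between two particles, and they are void when the exchange matrix has the eigenvalue $1$. Such a repulsion is not necessary for \eqref{LT}, as fermions with spin show. One would like to know which property of a statistics does produce exclusion.

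An anyon has two basic invariants, its topological spin $\theta=e^{\pm i\pi\alpha}$, $0\le\alpha\le1$, and its quantum dimension $D\ge1$. Our main result is that \eqref{LT} holds whenever the spin is non-trivial, with
\begin{equation}\label{K}
K\ge c\,\frac{\alpha^2}{D}.
\end{equation}
Here and below $c$ and $C$ are positive absolute constants. The second result is a many-particle Hardy inequality with a constant of the same form. We then show that \eqref{K} cannot be improved in general. In particular, the linear dependence on $\alpha$ known for abelian anyons fails for non-abelian ones. The last result is a criterion which also covers $\theta=1$.

The new ingredient is Lemma \ref{pauli}. It expresses that the state obtained by adding one more anyon has non-negative norm. For fermions this observation is the usual proof of the Pauli principle.

\section{Main results}

\subsection{Braid statistics}\label{def}

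By a \emph{braid statistics} we mean the following data: $C^*$-algebras $M_1\subset M_2\subset\cdots$ with a common unit, unitaries $\sigma_n\in M_{n+1}$ with
\[
\sigma_n\sigma_{n+1}\sigma_n=\sigma_{n+1}\sigma_n\sigma_{n+1},\qquad
\sigma_m\sigma_n=\sigma_n\sigma_m\quad(|m-n|\ge2),
\]
and conditional expectations $\E_n:M_{n+1}\to M_n$ such that
\begin{equation}\label{markov}
\E_n(\sigma_n)=\lambda\,1,\qquad \lambda=\frac{\theta}{D}=\frac{e^{\pm i\pi\alpha}}{D},\qquad 0\le\alpha\le1,\quad D\ge1 .
\end{equation}
We use only that $\E_n$ is unital, completely positive and an $M_n$-bimodule map. The number $\lambda$ is the statistics parameter of \cite{DHR,FRS}. Here are the standard examples.

\begin{enumerate}
\item[(a)] \emph{Abelian anyons.} Take $M_n=\C$ and $\sigma_n=e^{i\pi\alpha}$. Then $D=1$.

\item[(b)] \emph{Fermions with $q$ internal states.} Take $M_n=\operatorname{End}((\C^q)^{\otimes n})$, let $-\sigma_n$ be the flip of two adjacent factors, and let $\E_n$ be the normalized partial trace. Then $\alpha=1$ and $D=q$.

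\item[(c)] \emph{General anyon models.} Let $X$ be a simple object of a unitary braided fusion category. Take $M_n=\operatorname{End}(X^{\otimes n})$, the braiding, and the normalized partial trace. Then \eqref{markov} holds with the topological spin and the quantum dimension of $X$, see \cite[Appendix E]{Ki}.

\item[(d)] \emph{Jones statistics of level $p\ge1$.} Put $\zeta=e^{2\pi i/(p+2)}$ and $\tau=\zeta/(1+\zeta)^2$. Let $e_1,e_2,\dots$ be the Jones projections \cite{J}, with $e_ne_{n\pm1}e_n=\tau e_n$, and let $M_n$ be generated by $1,e_1,\dots,e_{n-1}$. The Markov trace gives $\E_n(e_n)=\tau$. For $\sigma_n=1-(1+\zeta)e_n$ we get $\lambda=(1+\zeta)^{-1}$, that is,
\[
\alpha=\frac1{p+2},\qquad D=2\cos\frac{\pi}{p+2}.
\]
For $p\ge2$ the exchange matrix has the eigenvalue $1$.
\end{enumerate}

Fix a unital $*$-representation of $M_N$ on a separable Hilbert space $\mathcal F$. We do not distinguish in notation between elements of $M_N$ and their images. Inner products are antilinear in the first argument.

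The representation defines a flat unitary bundle over the space $\mathcal X_N$ of $N$-point subsets of the plane, as follows. The \emph{rank} of a point of a configuration is its place in the order of increasing abscissas. On configurations with distinct abscissas, a section is a symmetric $\mathcal F$-valued function $\Psi(z_1,\dots,z_N)$. When the points of ranks $j$ and $j+1$ change their order, the lower one passing from left to right, the one-sided limits satisfy
\begin{equation}\label{glue}
\Psi_{\rm after}=\sigma_j\Psi_{\rm before}.
\end{equation}

A \emph{wave function} is a smooth section with compact support in $\mathcal X_N$ and $\int_{\R^{2N}}|\Psi|^2=1$. Our inequalities extend to the closure of the form $T$ by Fatou's lemma. We denote by $K$ the largest constant for which \eqref{LT} holds for all $N$, all representations of $M_N$ and all wave functions.

\subsection{The Lieb--Thirring inequality}

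\begin{theorem}\label{thLT}
For every braid statistics, every $N$ and every wave function $\Psi$,
\[
T(\Psi)\ge c\,\frac{\alpha^2}{D}\int_{\R^2}\rho^2\,dz .
\]
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item In a region of area $A$ the energy of $N$ particles is therefore at least $c\,\alpha^2N^2/(DA)$. Every ideal anyon gas with non-trivial spin has a degeneracy pressure, as a Fermi gas does.
\item Theorems \ref{thLT} and \ref{thH} remain true, with the same constants, when $\nabla_j$ is replaced by $\nabla_j-i\mathbf A(z_j)$ with any smooth real $\mathbf A$. In Lemma \ref{rect} one first passes to the gauge in which $\mathbf A_y=0$ in the rectangle and $\mathbf A_x=0$ on its lower side. Nothing else changes.
\item We do not determine the best value of $c$.
\end{enumerate}
\end{remarks}

\subsection{The Hardy inequality}

If $\sigma_1$ has the eigenvalue $1$, then \eqref{pair} fails already for $N=2$, so the closest neighbours have to be left out. Let $r_{j,m}$ be the distance from $z_j$ to its $m$-th nearest neighbour. A maximum over the empty set is understood to be zero.

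\begin{theorem}\label{thH}
Let $\alpha>0$ and $m_0=\lceil16D/\alpha\rceil$. For every $N\ge2$ and every wave function $\Psi$,
\begin{equation}\label{H1}
T(\Psi)\ge c\,\frac{\alpha^2}{D}\sum_{j=1}^N\int_{\R^{2N}}\Bigl(\max_{m_0\le m<N}\frac{m}{r_{j,m}^2}\Bigr)|\Psi|^2 .
\end{equation}
In particular,
\begin{equation}\label{H2}
T(\Psi)\ge \frac{c\,\alpha^2}{D\log N}\sum_{j=1}^N\sum_{m=m_0}^{N-1}\int_{\R^{2N}}\frac{|\Psi|^2}{r_{j,m}^2}.
\end{equation}
\end{theorem}

Inequality \eqref{H2} is \eqref{pair} with a bounded number of neighbours of each particle omitted, and with $1/\log N$ in place of $1/N$. For fermions, bounds in terms of distances to neighbours go back to Dyson and Lenard \cite{DL}; see also \cite{LY}.

\subsection{Optimality of the exponents}

For fermions with $q$ internal states one can put $q$ particles into one orbital, so that $K\le C/q$. The power of $D$ in \eqref{K} is thus the right one. The next theorem shows the same for the power of $\alpha$.

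\begin{theorem}\label{thJ}
For the Jones statistics of level $p$,
\[
\frac{c}{p^2}\le K\le\frac{16\pi}{p^2}.
\]
\end{theorem}

In this model up to $p$ particles can behave exactly like bosons. A related ``bosonic exclusion principle'' has been found for Chern--Simons matter in the physics literature \cite{MMP}. The analogy with $p$-component fermions would suggest that $K$ is of order $1/p$, but it is much smaller.

\subsection{Particles with trivial spin}

The case $\theta=1$ includes bosons, for which $K=0$. It is covered by the following qualitative statement.

\begin{theorem}\label{thC}
Suppose that all $M_n$ are finite-dimensional, as in {\rm(a)--(d)}. Then $K>0$ if and only if there is an $n_0$ such that no representation of $M_{n_0}$ contains a non-zero vector fixed by $\sigma_1,\dots,\sigma_{n_0-1}$.
\end{theorem}

Unlike the preceding theorems, this one needs no new method. It follows from the scaling argument of \cite{LSe}; compare also \cite{LLN}.

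\section{Some auxiliary results}

We begin with the lemma on which Theorems \ref{thLT} and \ref{thH} rest. For permutation statistics, positivity of $\E_n$ was used by Doplicher, Haag and Roberts \cite{DHR} to bound the number of particles in a symmetric or antisymmetric state. Wenzl \cite{W} used it similarly for Hecke algebras. We need a quantitative statement which holds for all braid statistics and all states.

Let $R=[0,1]\times[0,h]$, let $\mathcal F$ carry a representation of $M_n$, and let $\Psi\in L^2(R^n;\mathcal F)$ be symmetric. Put
\[
u_r=\sigma_{n-1}\sigma_{n-2}\cdots\sigma_r\quad(1\le r<n),\qquad u_n=1.
\]
Define $\phi:R\to L^2(R^{n-1};\mathcal F)$ by
\begin{equation}\label{phi}
\phi(z)(Z)=u_r\Psi(z,Z),\qquad r=\text{the rank of $z$ in $\{z\}\cup Z$}.
\end{equation}
Let $\phi_0$ be the mean of $\phi$ over $R$, and let
\begin{equation}\label{V}
\mathcal V=\int_R\|\phi(z)-\phi_0\|^2\,dz=\|\Psi\|^2-h\|\phi_0\|^2 .
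\end{equation}
For normalized $\Psi$, the quantity $n\mathcal V$ plays the role of the number of particles outside the constant mode.

\begin{lemma}\label{pauli}
We have $(1+\alpha)\,n\mathcal V\ge(\alpha n-D)\,\|\Psi\|^2$.
\end{lemma}

\begin{proof}
Put $v_r=\sigma_n\cdots\sigma_r=\sigma_nu_r$ for $r\le n$, and $v_{n+1}=1$. The braid relations give $v_r\sigma_j=\sigma_{j-1}v_r$ for $r<j\le n$. Hence $v_rv_s=u_{s-1}v_r$ for $r<s\le n+1$, and
\[
v_sv_r^*=v_r^*u_{s-1}=u_r^*\sigma_n^*u_{s-1}.
\]
Since $u_r,u_{s-1}\in M_n$, we obtain from \eqref{markov}
\begin{equation}\label{Evv}
\E_n(v_sv_r^*)=\bar\lambda\,u_r^*u_{s-1},\qquad r<s.
\end{equation}
The matrix $(v_sv_r^*)_{s,r}$ is positive, and $\E_n$ is completely positive. Thus
\begin{equation}\label{cp}
\sum_{r,s=1}^{n+1}\langle\xi_s,\E_n(v_sv_r^*)\xi_r\rangle\ge0
\qquad\text{for all }\xi_1,\dots,\xi_{n+1}\in\mathcal F .
\end{equation}

Write $\lambda=e^{i\vartheta}/D$ with $\vartheta=\pm\pi\alpha$, and put
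\[
\omega=\mp2\pi(1-\alpha),\qquad w(t)=\exp(i\vartheta\operatorname{sgn}t-i\omega t).
\]
Take $z_1,\dots,z_{n+1}\in R$ with increasing abscissas, and apply \eqref{cp} to
\[
\xi_r=e^{-i\omega x_r}\,\Psi(z_1,\dots,\widehat{z_r},\dots,z_{n+1}).
\]
Let $r<s$, and let $Z$ consist of the points other than $z_r$ and $z_s$. Then $z_r$ has rank $r$ in $\{z_r\}\cup Z$, and $z_s$ has rank $s-1$ in $\{z_s\}\cup Z$. By \eqref{Evv}, the corresponding term of \eqref{cp} is
\[
D^{-1}\,w(x_r-x_s)\,\langle\phi(z_r)(Z),\phi(z_s)(Z)\rangle .
\]
The same expression is valid for $r>s$, because $w(-t)=\overline{w(t)}$. The resulting inequality is symmetric in the $n+1$ points. We integrate it over $R^{n+1}$ and divide by $(n+1)h$. With $\psi(x)=h^{-1}\int_0^h\phi(x,y)\,dy$ this gives
\begin{equation}\label{pos}
0\le\|\Psi\|^2+\frac{nh}{D}\int_0^1\!\!\int_0^1w(x-x')\,\langle\psi(x),\psi(x')\rangle\,dx\,dx' .
\end{equation}

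Since $\omega-2\vartheta=\mp2\pi$, we have $w(t-1)=w(t)$ for $0<t<1$. So $w(x-x')$ is the kernel of a self-adjoint convolution operator on $\R/\mathbb Z$. Its norm is at most $1$, and its eigenvalue on the constants is
\[
\int_0^1w(t)\,dt=-\frac{\sin\pi\alpha}{\pi(1-\alpha)}\le-\alpha .
\]
For $\alpha=1$ the middle expression is to be read as $-1$. The mean of $\psi$ is $\phi_0$, and $h\int_0^1\|\psi-\phi_0\|^2dx\le\mathcal V$. Therefore \eqref{pos} implies
\[
0\le D\|\Psi\|^2-\alpha nh\|\phi_0\|^2+n\mathcal V .
\]
Inserting \eqref{V} we obtain the claim.
\end{proof}

By a \emph{section over a closed rectangle $R$} we mean a section of the $n$-particle bundle on configurations in $R$, smooth up to the boundary and vanishing near collisions.

\begin{lemma}\label{rect}
Let $\Psi$ be a section over $R=[0,1]\times[0,h]$, where $h\le1$. Then
\[
(\alpha n-D)\int_{R^n}|\Psi|^2\le\frac{10}{\pi^2}\sum_{j=1}^n\Bigl(\int_{R^n}|\partial_{y_j}\Psi|^2+h\int_{R^n\cap\{y_j=0\}}|\partial_{x_j}\Psi|^2\Bigr).
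\]
The same holds with the upper side of $R$ in place of the lower one.
\end{lemma}

\begin{proof}
Fix a configuration $Z$ of interior points with distinct abscissas. The rank in \eqref{phi} does not depend on $y$, so $|\partial_y\phi(z)(Z)|=|\partial_y\Psi(z,Z)|$.

A point moving to the right along the lower side passes below all points of $Z$. When its rank changes from $r$ to $r+1$, the function $\Psi$ is multiplied by $\sigma_r$, see \eqref{glue}. Since $u_{r+1}\sigma_r=u_r$, the function $x\mapsto\phi(x,0)(Z)$ is continuous. It is piecewise smooth, and its derivative has norm $|\partial_x\Psi|$.

Put
\[
a^2=\int_{R^n}|\partial_{y_1}\Psi|^2,\qquad b^2=\int_{R^n\cap\{y_1=0\}}|\partial_{x_1}\Psi|^2,
\]
and $\phi_1=\int_0^1\phi(x,0)\,dx$. Replacing $\phi_0$ by $\phi_1$ can only increase the integral in \eqref{V}. The one-dimensional Poincar\'e inequalities then give
\begin{align*}
\mathcal V^{1/2}&\le\|\phi(x,y)-\phi(x,0)\|_{L^2(R)}+\|\phi(x,0)-\phi_1\|_{L^2(R)}\\
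&\le\frac{2h}{\pi}\,a+\frac{\sqrt h}{\pi}\,b .
\end{align*}
Hence $\mathcal V\le5\pi^{-2}(a^2+hb^2)$, and Lemma \ref{pauli} yields the inequality.

The reflection $y\mapsto h-y$ replaces each $\sigma_j$ by $\sigma_j^*$. This is a braid statistics with the same $\alpha$ and $D$, which proves the last statement.
\end{proof}

The next fact is well known, see \cite{LQ}.

\begin{lemma}\label{restr}
Let $R$ be a closed rectangle and $Y$ a set of $N-n$ points outside $R$. The pull-back of the $N$-particle bundle under $X\mapsto X\cup Y$, $X\subset R$, is isomorphic as a flat unitary bundle to the $n$-particle bundle of the representation restricted to $M_n$.
\end{lemma}

\begin{proof}
If $Y$ lies to the right of $R$, the points of $X$ have the ranks $1,\dots,n$, and the claim follows from \eqref{glue}. Any other $Y$ can be moved to such a position without collisions and without meeting $R$. Parallel transport along this motion gives the isomorphism.
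\end{proof}

Let $\epsilon_n$ be the infimum of $\sum_j\int|\nabla_j\Psi|^2$ over all representations of $M_n$ and all normalized sections over the unit square. We put $\epsilon_0=0$.

\begin{proposition}\label{local}
For all $n$ we have $\epsilon_n\ge\frac{\pi^2}{10}(\alpha n-2D)$.
\end{proposition}

\begin{proof}
Let $\Psi$ be a normalized section over the unit square, and cut the square along the line $y=t$. Let $n_+$ be the number of particles above the line.

Fix the set of labels of these particles and the positions of all the others. By Lemma \ref{restr} we may apply Lemma \ref{rect} in the upper rectangle; if this rectangle contains no particle, the inequality is trivial. We integrate over the fixed positions and sum over the sets of labels:
\[
\frac{\pi^2}{10}\int(\alpha n_+-D)|\Psi|^2\le\sum_j\Bigl(\int_{y_j>t}|\partial_{y_j}\Psi|^2+(1-t)\int_{y_j=t}|\partial_{x_j}\Psi|^2\Bigr).
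\]
We treat the lower rectangle in the same way, using its upper side. The sum of the two inequalities is
\[
\frac{\pi^2}{10}(\alpha n-2D)\le\sum_j\Bigl(\int|\partial_{y_j}\Psi|^2+\int_{y_j=t}|\partial_{x_j}\Psi|^2\Bigr).
\]
It remains to integrate over $0<t<1$.
\end{proof}

To pass from squares to the plane we use a version of the tree argument of \cite{LSo}. Fix a dyadic grid and a number $k\ge1$. Let $\nu$ be either the counting measure of a finite set or a finite measure with bounded density. We call a dyadic square $Q$ \emph{crowded} if $\nu(Q)>4k$. Let $\mathcal L$ be the family of squares which are not crowded but have a crowded parent, and put
\[
\mathcal L^*=\{Q\in\mathcal L:\ \nu(Q)\ge k\}.
\]

\begin{lemma}\label{tree}
The squares in $\mathcal L$ are disjoint, every crowded square is a finite union of them, and
\[
\sum_{Q\in\mathcal L}|Q|^{-1}\le\frac{16}3\sum_{Q\in\mathcal L^*}|Q|^{-1}.
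\]
\end{lemma}

\begin{proof}
Ancestors of crowded squares are crowded, and the sizes of crowded squares are bounded below. This proves the first two statements.

Every crowded square contains a minimal crowded square $P$, and the dyadic squares containing $P$ have the areas $4^j|P|$, $j\ge0$. Hence
\[
\sum_{Q\in\mathcal L}|Q|^{-1}\le16\sum_{Q\ \rm crowded}|Q|^{-1}\le\frac{64}3\sum_P|P|^{-1}.
\]
Each $P$ has a child in $\mathcal L^*$, and the area of this child is $|P|/4$.
\end{proof}

The last lemma is a classical identity, needed only for Theorem \ref{thJ}. For distinct complex numbers $z_i$, $i\in I$, and $S\subset I$ we put
\[
G^I_S=\prod_{i\in S,\ j\in I\setminus S}(z_i-z_j)^{-1}.
\]

\begin{lemma}\label{sum}
Let $|I|=r+p$, and let $P$ be a symmetric polynomial in $r$ variables of degree less than $rp$. Then $\sum_{|S|=r}G_S^I\,P(z_S)=0$. For $P=(t_1+\dots+t_r)^{rp}$ this sum is a positive constant.
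\end{lemma}

\begin{proof}
Let $P=s_\mu$ be a Schur polynomial. By the Laplace expansion, the sum equals $\det(z_i^{a_j})/\prod_{i<j}(z_i-z_j)$, where the exponents $a_j$ are
\[
\mu_1+r-1,\ \dots,\ \mu_r,\ p-1,\ \dots,\ 0 .
\]
If $\mu_r<p$, two exponents coincide and the sum vanishes. The only other partition with $|\mu|\le rp$ is $\mu=(p,\dots,p)$, and for it the sum is $1$. By Pieri's rule this $s_\mu$ occurs in $(t_1+\dots+t_r)^{rp}$ with a positive coefficient.
\end{proof}

\section{Proofs of main results}

In Sections \ref{pLT} and \ref{pH} we use only that, for some $a>0$ and $k\ge1$,
\begin{equation}\label{LE}
\epsilon_n\ge a\Bigl(\frac{2n}k-1\Bigr),\qquad n=0,1,2,\dots
\end{equation}
If $\alpha>0$, then Proposition \ref{local} and $\epsilon_n\ge0$ show that \eqref{LE} holds with
\begin{equation}\label{ak}
a=D,\qquad k=4D/\alpha .
\end{equation}

For a square $Q$ let $n_Q=\sum_j1_Q(z_j)$. Let $\chi\ge0$ be a bounded function of the configuration which does not change when the particles in $Q$ move within $Q$. Fixing the particles outside $Q$, and using Lemma \ref{restr} and scaling, we obtain from \eqref{LE}
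\begin{equation}\label{loc}
\sum_j\int\chi\,1_Q(z_j)\,|\nabla_j\Psi|^2\ge\frac a{|Q|}\int\chi\,\Bigl(\frac{2n_Q}k-1\Bigr)|\Psi|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thLT}}\label{pLT}

We may assume that $\alpha>0$. Since $|\nabla_j|\Psi||\le|\nabla_j\Psi|$, the Hoffmann-Ostenhof inequality \cite{HO} gives $\int|\nabla\sqrt\rho|^2\le T(\Psi)$. If $N\le4k$, the Gagliardo--Nirenberg inequality therefore yields $\int\rho^2\le Ck\,T(\Psi)$.

Let $N>4k$. Choose a dyadic grid with a square containing the support of $\rho$, and apply Lemma \ref{tree} to $\nu=\rho\,dz$. That square is crowded, so $\mathcal L$ covers the support. On every square the Gagliardo--Nirenberg inequality reads
\[
\int_Q\rho^2\le C\,\nu(Q)\Bigl(\int_Q|\nabla\sqrt\rho|^2+\frac{\nu(Q)}{|Q|}\Bigr).
\]
We sum over $Q\in\mathcal L$, where $\nu(Q)\le4k$, and use Lemma \ref{tree}:
\[
\int\rho^2\le Ck\,T(\Psi)+Ck^2\sum_{Q\in\mathcal L^*}|Q|^{-1}.
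\]
For $Q\in\mathcal L^*$ and $\chi=1$ the right side of \eqref{loc} is at least $a/|Q|$. These squares are disjoint, so the last sum is at most $T(\Psi)/a$. In both cases we have
\begin{equation}\label{LTak}
\int\rho^2\le C\Bigl(k+\frac{k^2}a\Bigr)T(\Psi).
\end{equation}
With \eqref{ak} the bracket is at most $20D/\alpha^2$. \qed

\subsection{Proof of Theorem \ref{thH}}\label{pH}

Fix a dyadic grid. This time $\nu$ is the counting measure of the configuration, so that $\mathcal L$ and $\mathcal L^*$ depend on the configuration.

Whether $Q\in\mathcal L^*$ is determined by the numbers of particles in $Q$ and in its parent. We may therefore take $\chi=1(Q\in\mathcal L^*)$ in \eqref{loc}. We sum over all dyadic squares. Each particle lies in at most one square of $\mathcal L^*$, and so Lemma \ref{tree} gives
\begin{equation}\label{leaves}
T(\Psi)\ge\frac{3a}{16}\int\sum_{Q\in\mathcal L}|Q|^{-1}\,|\Psi|^2 .
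\end{equation}

Now fix a configuration. Let $W_j$ be the supremum of $n_Q/|Q|$ over the crowded squares containing $z_j$, and let $W_j=0$ if there are none. Put
\[
g=\sum_{Q\in\mathcal L}\frac{n_Q}{|Q|}\,1_Q,
\]
and let $g^*$ be its dyadic maximal function. For crowded $Q$ we have $n_Q=\int_Qg$. If $W_j>0$, then $z_j$ lies in a square of $\mathcal L$, and $W_j\le g^*$ on the whole of that square. The maximal inequality $\|g^*\|_2\le2\|g\|_2$ gives
\[
\sum_jW_j\le\int g\,g^*\le2\int g^2\le32k^2\sum_{Q\in\mathcal L}|Q|^{-1}.
\]
Together with \eqref{leaves} and \eqref{ak} this shows that
\begin{equation}\label{dy}
T(\Psi)\ge c\,\frac{\alpha^2}{D}\sum_j\int W_j\,|\Psi|^2 .
\end{equation}

There are finitely many dyadic grids such that every closed disc of radius $r$ lies in a square of side at most $Cr$ from one of them, see \cite{Mei}. If $m\ge m_0$, the closed disc with centre $z_j$ and radius $r_{j,m}$ contains at least $m+1>4k$ particles. Hence $m/r_{j,m}^2\le CW_j$ for one of the grids. Adding \eqref{dy} over the grids we obtain \eqref{H1}. Inequality \eqref{H2} follows because $\sum_{m=2}^{N-1}m^{-1}\le\log N$. \qed

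\subsection{Proof of Theorem \ref{thJ}}

The lower bound is a case of Theorem \ref{thLT}. For the upper bound we construct a locally bounded holomorphic section of low degree for
\[
N=2p^2
\]
particles. We identify $\R^2$ with $\C$.

\medskip\noindent{\bf a. Conformal blocks.}
Let $P_{ij}$ be the flip of two factors of $(\C^2)^{\otimes N}$, and let $J_i$ be the raising operator of $\mathfrak{sl}_2$ in the $i$-th factor. We label the components of a vector $F$ by the sets $S$ of down spins, so that $J_i$ removes $i$ from $S$. For distinct $z_1,\dots,z_N$ let
\[
\mathcal B_z=\Bigl\{F\in\bigl((\C^2)^{\otimes N}\bigr)^{\mathfrak{sl}_2}:\ \Bigl(\sum_iz_iJ_i\Bigr)^{p+1}F=0\Bigr\}.
\]
We use two known results.

First, $\mathcal B_z$ is the space of $\mathfrak{sl}_2$ conformal blocks of level $p$, see \cite{FSV}. These spaces form a bundle which is preserved by the Knizhnik--Zamolodchikov equations
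\begin{equation}\label{KZ}
\frac{\partial F}{\partial z_i}=\frac1{p+2}\sum_{j\ne i}\frac{P_{ij}-1}{z_i-z_j}\,F .
\end{equation}
Permuting points and factors simultaneously, we get a flat bundle $\mathcal B$ over $\mathcal X_N$.

Second, by a theorem of Tsuchiya and Kanie \cite{TK}, the monodromy of $\mathcal B$ is, up to a character, one of the unitary representations of \cite{W} which come from the Jones algebra $M_N$. In the normalization \eqref{KZ} an exchange has the eigenvalue $1$ in the triplet channel and $-\zeta^{\pm1}$ in the singlet channel. So the generators act as $1-(1+\zeta^{\pm1})e_j$.

The same is then true of the dual bundle $\mathcal B^*$. The sign in the exponent is irrelevant, since it is reversed by a reflection of the plane. We may thus use sections of $\mathcal B^*$ as trial functions.

\medskip\noindent{\bf b. A holomorphic section.}
The formula
\[
\Theta_z(F)=\sum_{|S|=p^2}F_S\,\Bigl(\sum_{i\in S}z_i\Bigr)^{p^3}
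\]
is invariant under simultaneous permutations. It defines a holomorphic section $\Theta$ of $\mathcal B^*$. To see that $\Theta\ne0$ we evaluate it on a product of $p$ blocks of level one. This is in the spirit of the Read--Rezayi states \cite{RR}; for the formula for such blocks compare \cite{RSV}.

For a set $I$ of $2p$ labels, let $G^I$ be the vector with components $G_S^I$, $|S|=p$. We claim that
\begin{equation}\label{one}
\Bigl(\sum_{i\in I}J_i\Bigr)G^I=0,\qquad\Bigl(\sum_{i\in I}z_iJ_i\Bigr)^2G^I=0 .
\end{equation}
Indeed, let $|S'|=p-r$. The $S'$-component of $(\sum_i z_i^{r-1}J_i)^rG^I$ is a multiple of
\[
\sum_{U\subset I\setminus S',\ |U|=r}G_U^{I\setminus S'}\prod_{u\in U}\Bigl(z_u^{r-1}\prod_{s\in S'}(z_s-z_u)\Bigr).
\]
The product has degree $r(p-1)$ in $z_U$, so the sum vanishes by Lemma \ref{sum}. The cases $r=1,2$ give \eqref{one}; for $p=1$ the second equation is trivial.

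Split the $N$ labels into $p$ sets $I_1,\dots,I_p$ of size $2p$, and let $F=G^{I_1}\otimes\dots\otimes G^{I_p}$. Each factor has weight zero, so it is invariant by the first equation in \eqref{one}. The second equation then shows that $F\in\mathcal B_z$.

We expand $\Theta_z(F)$ by the multinomial theorem according to the $p$ sets. By Lemma \ref{sum}, a term vanishes if one of the sets receives an exponent less than $p^2$. The exponents add up to $p^3$, so only one term remains, and it is positive. Thus $\Theta_z\ne0$.

\medskip\noindent{\bf c. Degree and boundedness.}
On invariant vectors $\sum_{i<j}(P_{ij}-1)=-p^2(p^2+1)$. By \eqref{KZ}, the components of $\Theta$ in a flat frame are therefore homogeneous of degree
\[
L=p^3-\frac{p^2(p^2+1)}{p+2}=\frac{p^2(2p-1)}{p+2}<N .
\]

Consider a point of $\C^N$ at which $z_i=z_j$ and no other coordinates coincide. The residue of \eqref{KZ} there has the eigenvalues $0$ and $-2/(p+2)$, which do not differ by an integer. Hence every solution is locally of the form
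\[
F_0+(z_i-z_j)^{-2/(p+2)}F_1,
\]
where $F_0$ and $F_1$ are holomorphic and $P_{ij}F_1=-F_1$ on $\{z_i=z_j\}$. On this hyperplane $\Theta_z\circ P_{ij}=\Theta_z$, so $\Theta_z(F_1)$ vanishes there. It follows that $|\Theta|$ is bounded near the point.

Away from collisions $|\Theta|^2$ is plurisubharmonic. By the bound just proved it extends plurisubharmonically across the simple collisions. The remaining collisions form an analytic set of codimension at least two, and plurisubharmonic functions extend across such sets \cite{GR}. Thus $|\Theta|$ is locally bounded on $\C^N$. By homogeneity, $|\Theta_z|=O(|z|^L)$.

\medskip\noindent{\bf d. The trial function.}
The components of $\Theta$ are harmonic. For real $\eta\in C_0^\infty(\mathcal X_N)$ an integration by parts therefore gives
\[
\int|\nabla(\eta\Theta)|^2=\int|\nabla\eta|^2\,|\Theta|^2 .
\]
The collisions have capacity zero, and $|\Theta|$ is polynomially bounded. So we can let $\eta$ tend to $e^{-|z|^2/2}$ in $H^1$ with the weight $(1+|z|^2)|\Theta|^2$. For $\Psi=\eta\Theta/\|\eta\Theta\|$, both $T(\Psi)$ and $\int_{\R^2}|z|^2\rho$ then tend to
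\[
\frac{\int|z|^2e^{-|z|^2}|\Theta|^2}{\int e^{-|z|^2}|\Theta|^2}=N+L<2N .
\]
Choose $\eta$ so that both are less than $2N$. At least half of the mass of $\rho$ then lies in the disc of radius $2$ about the origin, whence $\int\rho^2\ge N^2/(16\pi)$. We conclude that $K\le32\pi/N=16\pi/p^2$. \qed

\subsection{Proof of Theorem \ref{thC}}

Suppose that for every $N$ some representation of $M_N$ has a unit vector $\xi$ fixed by $\sigma_1,\dots,\sigma_{N-1}$. Take a normalized $u\in C_0^\infty(\R^2)$. Then $\Psi=\xi\prod_ju(z_j)$ satisfies \eqref{glue}. It lies in the domain of the closed form, because the collisions have capacity zero. Since $T(\Psi)/\int\rho^2$ is a constant multiple of $1/N$, we have $K=0$.

Conversely, let $n_0$ be as in the theorem. We first show that $\epsilon_n>0$ for $n\ge n_0$. The algebra $M_n$ has finitely many irreducible representations, all finite-dimensional, and it suffices to consider one of them.

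Assume that $\Psi_l$ are normalized sections over the unit square whose energies tend to zero. By the Poincar\'e inequality, $|\Psi_l|\to1$ in $L^2$. By Rellich's theorem, a subsequence of $\Psi_l$ converges in $L^2_{\rm loc}$, away from collisions, to a parallel section of modulus one. Its value is a unit vector fixed by $\sigma_1,\dots,\sigma_{n-1}$, which is impossible.

Next divide the unit square into four equal squares. In each configuration one of them contains at least $n/4$ particles. Fixing the distribution of the particles among the four squares, and using Lemma \ref{restr} and scaling, we find
\[
\epsilon_n\ge4\min_{n/4\le m\le n}\epsilon_m .
\]
For $n\ge n_0$ we have $0<\epsilon_n<\infty$, so the minimum is not attained at $m=n$. Put
\[
b=\min_{n_0\le n\le4n_0}\frac{\epsilon_n}{n}>0 .
\]
By induction, $\epsilon_n\ge bn$ for all $n\ge n_0$. Hence \eqref{LE} holds with $k=2n_0$ and $a=bn_0$, and \eqref{LTak} shows that $K>0$. \qed

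\end{document}
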